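\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\var}{Var}
\allowdisplaybreaks

\title{\bf A short proof of the law of the iterated logarithm for permuted lacunary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aistleitner, Berkes and Tichy proved that if a lacunary sequence $(n_k)$ satisfies a two-term Diophantine condition, then every rearrangement of $(f(n_kx))$ obeys the same law of the iterated logarithm as an i.i.d.\ sequence. Here $f$ is any periodic function of bounded variation and mean zero. We give a short, self-contained proof of this theorem and of its counterpart for the discrepancy. The main tool is a Riesz product with a delay in its defining recursion. It yields the exponential moments of arbitrarily weighted sums, so that the permutation plays no role.
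\end{abstract}

\section{Introduction}

The discrepancy of the first $N$ terms of a real sequence $(x_k)$ is
$$
D_N(x_k)=\sup_{J}\Big|\frac1N\,\#\{k\le N:\ \{x_k\}\in J\}-|J|\Big|,
$$
where $J$ runs through the intervals $[a,b)\subset[0,1)$ and $\{x\}$ is the fractional part of $x$. Let $(n_k)_{k\ge1}$ be positive integers with Hadamard gaps, that is,
\begin{equation}\label{had}
n_{k+1}/n_k\ge q>1\qquad(k\ge1).
\end{equation}
By a theorem of Philipp \cite{ph}, $ND_N(n_kx)$ then has maximal order $\sqrt{N\log\log N}$ for almost all $x$, as it would for independent points. Takahashi \cite{ta} had obtained an upper bound of this order for sums $\sum f(n_kx)$. We consider such sums for real functions $f$ with
\begin{equation}\label{f}
f(x+1)=f(x),\qquad\int_0^1f(x)\,dx=0,\qquad\var f<\infty,
\end{equation}
where $\var$ is the total variation on $[0,1]$.

The exact asymptotics depend on the number of solutions $(k,l)$ of the equations
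\begin{equation}\label{dio}
an_k+bn_l=c.
\end{equation}
See Gaposhkin \cite{ga} for the central limit theorem and Aistleitner \cite{ai} for the law of the iterated logarithm (LIL). Fukuyama \cite{fu2} found that they can also depend on the order of the terms. Aistleitner, Berkes and Tichy \cite{abt} then showed that a uniform bound on the number of solutions of \eqref{dio} makes the LIL permutation-invariant, and that this hypothesis is essentially optimal. Related results on permutations are a bounded LIL under \eqref{had} alone, due to Fukuyama and Mitsuhata \cite{fm}, and the permutation-invariance of the discrepancy LIL for real $n_k$ with $|n_{k+1}/n_k|\to\infty$, due to Fukuyama and Noda \cite{fn}.

The proof in \cite{abt} is the only one of that theorem known to us. It reorders the terms, deletes two families of indices to separate the frequencies, and estimates two-dimensional characteristic functions. It then returns to probabilities through smoothing inequalities and auxiliary Gaussian variables on a larger probability space. An exponential inequality and a bound for the Fourier remainder of $f$ are imported from earlier papers. Two recent papers on unweighted sums are close in subject to our main lemma. Aistleitner, Fr\"uhwirth, Hauke and Manskova \cite{afhm} estimate the moment generating function of cosine sums, and Aistleitner, Fr\"uhwirth and Prochno \cite{afp} obtain Gaussian tails for trigonometric polynomials by martingale approximation. Both split the indices into long and short blocks.

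The aim of this note is to prove the theorem of \cite{abt} without separating blocks, smoothing or martingales, and without quoting any result on lacunary series.

\section{Results}

Throughout, $\|\cdot\|$ is the norm of $L^2(0,1)$. The following statements are Theorems 1 and 2 of \cite{abt}.

\begin{theorem}\label{t1}
Let $(n_k)$ satisfy \eqref{had}. Suppose that for all nonzero integers $a,b$ there is a number $K(a,b)$ such that, for every integer $c$, equation \eqref{dio} has at most $K(a,b)$ solutions, those with $k=l$ being disregarded when $c=0$. If $f$ satisfies \eqref{f} and $\sigma$ is a permutation of $\N$, then
$$
\limsup_{N\to\infty}\frac{\sum_{k=1}^Nf(n_{\sigma(k)}x)}{\sqrt{2N\log\log N}}=\|f\|\qquad\text{a.e.}
$$
\end{theorem}

\begin{theorem}\label{t2}
For $(n_k)$ and $\sigma$ as in Theorem \ref{t1},
$$
\limsup_{N\to\infty}\frac{ND_N(n_{\sigma(k)}x)}{\sqrt{2N\log\log N}}=\frac12\qquad\text{a.e.}
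$$
\end{theorem}

For a trigonometric polynomial of degree $d$, our proof, like the original one, needs $K(a,b)$ only for $|a|,|b|\le d$. So the corollaries drawn in \cite{abt} for $f(x)=\cos2\pi x$ and for $n_{k+1}/n_k\to\infty$ follow as they do there.

The main idea is as follows. Let $X_k=t_kp(n_kx)$, where $p$ is a trigonometric polynomial of mean zero and the weights $t_k$ are small. A method going back to Salem and Zygmund \cite{sz} compares $\exp(\sum X_k)$ with the Riesz product defined by $R_k=R_{k-1}+X_kR_{k-1}$. This product need not have integral 1, because the frequencies of $X_k$ can meet those of $R_{k-1}$. This is why one usually forms blocks and leaves gaps between them. We instead put
$$
R_k=R_{k-1}+X_kR_{k-L}
$$
with a fixed delay $L$. The integral is now exactly 1, no term has been discarded, and
$$
\log R_N\approx\sum_kX_k-\frac12\sum_{|k-l|<L}X_kX_l .
$$
By the Diophantine condition and Parseval's identity, the quadratic term is nearly constant. This gives Gaussian exponential moments for any small weights (Lemma \ref{key}), from which we obtain both halves of the LIL. A permutation only changes the weights.

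The delayed recursion is that of an independence polynomial, and bounding successive ratios is a standard way to handle these; see Scott and Sokal \cite{ss}. Heinrich \cite{he} uses a related factorization for $m$-dependent variables. We have not seen the recursion applied to lacunary sums. The other ingredients adapt familiar arguments. Lemma \ref{exp} is an inequality of the type found in \cite{ph,ta}, proved here by tracking the variation in the manner of Lasota and Yorke \cite{ly}. The dyadic decompositions go back to \cite{eg,ph}, the reduction to polynomials is as in \cite{ai,abt}, and the passage to the discrepancy follows Fukuyama \cite{fu1}. The lower bound combines Cram\'er's change of measure with a truncated second moment, as is done for instance in \cite{be}.

\section{Proofs}

We write $\p$ and $\E$ for Lebesgue measure and integral on $[0,1]$, and put
$$
S_N(g)=\sum_{k=1}^Ng(n_{\sigma(k)}x),\qquad\psi(N)=\sqrt{2N\log\log N},\qquad\|g\|_\infty=\sup|g|.
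$$
Let $\F$ be the set of functions $g$ satisfying \eqref{f} with $\var g\le1$. Note that $\|g\|_\infty\le1$ for $g\in\F$. The constant $C$ may change from line to line.

Both theorems use the following maximal inequality, which requires only \eqref{had}. It is proved after Lemma \ref{exp}.

\begin{lemma}\label{max}
There is a constant $C=C(q)$ such that for $g\in\F$, integers $M\ge0$, $N\ge2$ and real $u\ge1$,
$$
\p\Big(\max_{n\le N}|S_{M+n}(g)-S_M(g)|>C\big(\sqrt{\|g\|Nu}+u\log^2N\big)\Big)\le8e^{-u}.
$$
\end{lemma}

\begin{proof}[Deduction of Theorem \ref{t2} from Theorem \ref{t1}]
Put $g_J(x)=\mathbf 1_J(\{x\})-|J|$. Then $g_J/2\in\F$, $\|g_J\|^2=|J|(1-|J|)\le1/4$, and $nD_n=\sup_J|S_n(g_J)|$. Theorem \ref{t1} for $g_{[0,1/2)}$ gives the lower bound.

For the upper bound, apply Lemma \ref{max} with $M=0$, $N=2^m$ and $u=j+2\log m$ to $g_J/2$, for each dyadic interval $J$ of length $2^{-j}$, $1\le j\le m$. Since $\sum_{m,j}2^je^{-j}m^{-2}<\infty$, for almost every $x$ and all large $m$ these intervals all satisfy
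\begin{equation}\label{dy}
|S_n(g_J)|\le C\big(2^{-j/4}\sqrt j\,\psi(n)+m^3\big)\qquad(2^{m-1}<n\le2^m).
\end{equation}
An arbitrary $J$ lies between two intervals (the smaller possibly empty) whose endpoints are multiples of $2^{-m}$ and whose lengths are within $2^{1-m}$ of $|J|$. Restricting $\sup_J|S_n(g_J)|$ to such intervals therefore changes it by at most 2. Now fix $r$ and round their endpoints down to multiples of $2^{-r}$. This adds or removes at most two dyadic intervals of each length $2^{-j}$, $r<j\le m$, and leaves one of finitely many intervals $J'$. By \eqref{dy} and Theorem \ref{t1} for the functions $\pm g_{J'}$,
$$
\limsup_{n\to\infty}\frac{nD_n}{\psi(n)}\le\frac12+C\sum_{j>r}2^{-j/4}\sqrt j\qquad\text{a.e.}
$$
Let $r\to\infty$.
\end{proof}

The proof of Theorem \ref{t1} starts with the exponential inequality behind Lemma \ref{max}.

\begin{lemma}\label{exp}
There are $C,t_0>0$, depending only on $q$, such that for $g\in\F$, finite $A\subset\N$ and $0\le t\le t_0$,
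$$
\E\exp\Big(t\sum_{k\in A}g(n_kx)\Big)\le\exp\big(C\|g\|t^2|A|\big).
$$
\end{lemma}

\begin{proof}
Let $F\ge0$ and $h$ be 1-periodic functions of bounded variation, and let $G(x)=F(x)h(nx)$ with $n\in\N$. Cut $[0,1]$ into $n$ equal intervals. On each of them $h(nx)$ runs through one period, and $F$ differs from its mean on that interval by at most its variation there. Summing over the intervals gives
\begin{align}
\E G&\le\E F\,\E h+n^{-1}\|h\|\var F,\label{a}\\
\var G&\le\|h\|_\infty\var F+(n\,\E F+\var F)\var h.\label{b}
\end{align}
We take $h=e^{tg}-1$. For $0\le t\le1/2$ we have $|h|\le2t|g|$, $\var h\le2t$ and $\E h\le t^2\E g^2\le t^2\|g\|$.

Let $\nu_1<\dots<\nu_{|A|}$ be the numbers $n_k$, $k\in A$. Put $F_0=1$ and $F_j(x)=F_{j-1}(x)(1+h(\nu_jx))$, so that we have to bound $\E F_{|A|}$. Let $B=3/(q-1)$. Since $qB=B+3$, we can choose $0<t_0\le1/2$ with $e^{t_0}((1+4t_0)B+2)\le qB$. We claim that
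\begin{equation}\label{ind}
\var F_{j-1}\le Bt\nu_j\,\E F_{j-1}\qquad(1\le j\le|A|).
\end{equation}
This is trivial for $j=1$. If it holds for some $j<|A|$, then \eqref{b}, $F_{j-1}\le e^tF_j$ and $q\nu_j\le\nu_{j+1}$ give
\begin{align*}
\var F_j&\le(1+4t)\var F_{j-1}+2t\nu_j\,\E F_{j-1}\\
&\le\big((1+4t)B+2\big)t\nu_je^t\,\E F_j\le Bt\nu_{j+1}\,\E F_j,
\end{align*}
which proves the claim. By \eqref{a} and \eqref{ind},
$\E F_j\le\big(1+(1+2B)\|g\|t^2\big)\E F_{j-1}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{max}]
We may assume that $\|g\|>0$ and, after at most doubling $N$, that $N=2^m$. Markov's inequality and Lemma \ref{exp} for $\pm g$, with $t=\min\big(t_0,\sqrt{u/(\|g\||A|)}\big)$, give
$$
\p\Big(\Big|\sum_{k\in A}g(n_kx)\Big|>C\big(\sqrt{\|g\||A|u}+u\big)\Big)\le2e^{-u}.
$$
For $0\le j\le m$, divide $\{M+1,\dots,M+N\}$ into $2^j$ equal intervals $I$, and use this bound with $A=\sigma(I)$ and with $(j+1)u$ in place of $u$. The exceptional sets have total measure at most $\sum_{j\ge0}2^{j+1}e^{-(j+1)u}\le8e^{-u}$. Every set $\{M+1,\dots,M+n\}$ with $n\le N$ is a disjoint union of such intervals, at most one for each $j$. So outside the exceptional sets
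$$
|S_{M+n}(g)-S_M(g)|\le C\sum_{j=0}^m\Big(\sqrt{\|g\|2^{-j}N(j+1)u}+(j+1)u\Big),
$$
which is of the required size.
\end{proof}

Taking $M=0$, $N=2^m$ and $u=2\log m$ in Lemma \ref{max}, we get from the Borel--Cantelli lemma
\begin{equation}\label{rem}
\limsup_{N\to\infty}\frac{|S_N(g)|}{\psi(N)}\le C(q)\,\|g\|^{1/2}\quad\text{a.e.}\qquad(g\in\F).
\end{equation}
In Theorem \ref{t1} we may assume by scaling that $\var f\le1/2$. The Fej\'er means $p$ of $f$ are averages of translates of $f$, so $\var p\le1/2$ and $f-p\in\F$. Moreover, $\|f-p\|\to0$. By \eqref{rem} it therefore suffices to prove the theorem for a real trigonometric polynomial
$$
p(x)=\sum_{1\le|a|\le d}\gamma_ae^{2\pi iax}.
$$
The case $p=0$ is trivial, so we rescale to $\|p\|=1$. From now on $S_N=S_N(p)$, and constants may depend on $p$, $q$ and the numbers $K(a,b)$ with $|a|,|b|\le d$.

The next lemma is the heart of the proof, and the only place where the Diophantine condition is used.

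\begin{lemma}\label{key}
There are $C,\tau_0>0$ with the following property. If $t_1,\dots,t_N$ are real numbers, $\tau=\max|t_k|\le\tau_0$ and $v=\sum t_k^2$, then
$$
\Big|\E\exp\Big(\sum_{k=1}^Nt_kp(n_kx)\Big)-e^{v/2}\Big|\le C\tau e^{Cv}.
$$
\end{lemma}

\begin{proof}
Put $X_k=t_kp(n_kx)$ and $X=\sum X_k$. Fix $L\in\N$ with $d\sum_{j\ge L}q^{-j}<1$. For $k\le0$ let $t_k=X_k=0$ and $R_k=1$, and for $1\le k\le N$ define
$$
R_k=R_{k-1}+X_kR_{k-L}.
$$
By induction, $R_k$ is a trigonometric polynomial of degree at most $d(n_1+\dots+n_k)$. Hence $R_{k-L}$ has degree less than $n_k$ and is orthogonal to $X_k$. It follows that
\begin{equation}\label{one}
\E R_N=1.
\end{equation}

Next we compute $\log R_N$. Let $\tau_1=1/(6L\|p\|_\infty)$, assume $\tau\le\tau_1$, and let $\sum'$ denote summation over $k-L<l<k$. We claim that $R_k>0$ and that $Y_k=\log(R_k/R_{k-1})$ satisfies $|Y_k|\le2|X_k|$. This is clear for $k\le0$. If it holds for all indices below $k$, then
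\begin{equation}\label{ratio}
R_k/R_{k-1}=1+z_k,\qquad z_k=X_k\exp\big(-{\textstyle\sum'}\,Y_l\big),
\end{equation}
where $|\sum'Y_l|\le1/3$. Thus $|z_k|\le\frac32|X_k|\le\frac14$, so $R_k>0$ and $|Y_k|\le\frac43|z_k|\le2|X_k|$, as claimed.

Now \eqref{ratio} shows that $Y_k=X_k+O(\tau|t_k|)$. Substituting this for the $Y_l$ in \eqref{ratio}, and using $\log(1+z)=z-z^2/2+O(|z|^3)$, we obtain
$$
Y_k=X_k-X_k{\textstyle\sum'}X_l-\tfrac12X_k^2+O\big(\tau\,(t_k^2+{\textstyle\sum'}\,t_l^2)\big).
$$
Summation over $k$ gives, uniformly in $x$,
\begin{equation}\label{id}
e^X=R_N\,e^{v/2+W},\qquad W=\tfrac12(Q-v)+O(\tau v),\qquad Q=\sum_{|k-l|<L}X_kX_l.
\end{equation}
Since $|Q|\le2L\sum X_k^2$, we have $\|W\|_\infty=O(v)$, and so $\E e^X\le e^{Cv}$ by \eqref{one}. For $\tau\le\tau_0:=\tau_1/2$ this also applies to the weights $2t_k$, whence $\|e^X\|\le e^{Cv}$.

To see that $W$ is small in $L^2$, expand
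$$
Q=\sum_{|k-l|<L}\ \sum_{1\le|a|,|b|\le d}t_kt_l\gamma_a\gamma_b\,e^{2\pi i(an_k+bn_l)x}.
$$
The terms with $k=l$ and $a=-b$ add up to $v$. Any other term of frequency zero has $k\ne l$. So by hypothesis each frequency occurs in at most $K=\sum_{a,b}K(a,b)$ of the other terms. By Parseval's identity and the Cauchy--Schwarz inequality,
$$
\|Q-v\|^2\le K\sum_{|k-l|<L}t_k^2t_l^2\le2KL\tau^2v.
$$
Thus $\|W\|\le C\tau(\sqrt v+v)$. Finally, \eqref{one} and \eqref{id} give $e^{v/2}=\E e^{X-W}$, so that
$$
|\E e^X-e^{v/2}|=\big|\E\big(e^X(1-e^{-W})\big)\big|\le\|e^X\|\,e^{\|W\|_\infty}\|W\|\le C\tau e^{Cv}.
$$
\end{proof}

It remains to derive the upper and the lower bound in the LIL for $p$.

\begin{lemma}\label{up}
We have $\limsup_{N\to\infty}|S_N|/\psi(N)\le1$ a.e.
\end{lemma}

\begin{proof}
Fix $1<\theta<2$. In Lemma \ref{key}, give the indices $\sigma(1),\dots,\sigma(N)$ the weight $t=\psi(N)/N$ and all others the weight 0. Then $v=2\log\log N$ and $\tau e^{Cv}\to0$. Hence for large $N$ we have $\E e^{tS_N}\le2\log N$, and by Markov's inequality
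$$
\p\big(S_N>\theta\psi(N)\big)\le2(\log N)^{1-2\theta}.
$$
The same holds for $-S_N$. These bounds are summable along $N_m=\lfloor\theta^m\rfloor$, so almost everywhere $|S_{N_m}|\le\theta\psi(N_m)$ for all large $m$. Lemma \ref{max} with $g=p/\var p$, $M=N_m$, $N=N_{m+1}-N_m$ and $u=2\log m$ shows that
$$
\limsup_{m\to\infty}\ \max_{N_m\le n\le N_{m+1}}\frac{|S_n-S_{N_m}|}{\psi(N_m)}\le C\sqrt{\theta-1}\qquad\text{a.e.},
$$
with $C$ independent of $\theta$. Add the two estimates and let $\theta\to1$ along a sequence.
\end{proof}

\begin{lemma}\label{low}
We have $\limsup_{N\to\infty}S_N/\psi(N)\ge1$ a.e.
\end{lemma}

\begin{proof}
Fix an integer $\theta\ge2$ and $0<\alpha<1$. Put
$$
\eta_m=\frac{S_{\theta^m}-S_{\theta^{m-1}}}{\sqrt{\theta^m-\theta^{m-1}}},\qquad\lambda=\alpha\sqrt{2\log M}.
$$
We let $M\to\infty$; all estimates below are uniform in $m,n\in(M,2M]$. For $m\ne n$ and $|s|,|t|\le2\lambda$, the sum $s\eta_m+t\eta_n$ has the form considered in Lemma \ref{key}, with $v=s^2+t^2=O(\log M)$ and $\tau\le2\lambda\theta^{-M/2}$. Hence, uniformly in such $s$ and $t$,
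\begin{equation}\label{mgf}
\E e^{s\eta_m+t\eta_n}=(1+o(1))\,e^{(s^2+t^2)/2}.
\end{equation}
Define
$$
U_m=e^{\lambda\eta_m-\lambda^2/2},\qquad Z_m=U_m\mathbf 1_{\{|\eta_m-\lambda|\le\sqrt\lambda\}},\qquad T_M=\sum_{M<m\le2M}Z_m.
$$
By \eqref{mgf} with $t=0$ and $s=\lambda,\lambda\pm1$, we have $\E U_m=1+o(1)$ and
$$
0\le\E(U_m-Z_m)\le e^{-\sqrt\lambda}\,\E\big(U_m(e^{\eta_m-\lambda}+e^{\lambda-\eta_m})\big)=e^{-\sqrt\lambda}\big(2\sqrt e+o(1)\big).
$$
So $\E Z_m=1+o(1)$. Since $Z_m\le\exp(\lambda^2/2+\lambda^{3/2})=M^{\alpha^2+o(1)}$, it follows that $\E Z_m^2=o(M)$. For $m\ne n$, \eqref{mgf} gives $\E Z_mZ_n\le\E U_mU_n=1+o(1)$. By the Cauchy--Schwarz inequality,
$$
\p(T_M>0)\ge\frac{(\E T_M)^2}{\E T_M^2}\ge1-o(1).
$$
Consequently, for almost every $x$ we have $T_M>0$ for infinitely many $M$. For each such $M$, some $m\in(M,2M]$ satisfies $\eta_m\ge\lambda-\sqrt\lambda$. Thus $\limsup\eta_m/\sqrt{2\log m}\ge\alpha$ a.e. Since $\psi(\theta^m)\sim\sqrt{2\theta^m\log m}$, and since Lemma \ref{up} bounds $S_{\theta^{m-1}}$, we conclude that
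$$
\limsup_{m\to\infty}\frac{S_{\theta^m}}{\psi(\theta^m)}\ge\alpha\sqrt{1-\frac1\theta}-\frac1{\sqrt\theta}\qquad\text{a.e.}
$$
Let $\alpha\to1$ and $\theta\to\infty$ along sequences.
\end{proof}

Lemmas \ref{up} and \ref{low} give Theorem \ref{t1} for trigonometric polynomials, and hence, by \eqref{rem}, for every $f$ satisfying \eqref{f}.

\end{document}
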